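\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Persistence and Lifetime of Laminar Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The plateaus of laminar chaos have so far been explained for an infinite relaxation rate $T$, by a balance between the Lyapunov exponents of the nonlinearity and of the delay. We give a rigorous theory for finite $T$. The plateaus remain exponentially flat forever, and carry chaos, if the balance holds for the maximal exponent of the nonlinearity rather than the typical one. This threshold is sharp for smooth maps of an interval into its interior. For the full logistic map the known condition already suffices, for every initial function. In general it does not: for a family of skew tent maps that satisfy it, most constant initial functions lead to plateaus that tilt after a time $\exp[(\alpha V+o(1))T]$, with explicit $\alpha$ and $V$.
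\end{abstract}

\maketitle

Nonlinear feedback with a long delay is a common source of high-dimensional chaos \cite{ikeda}. A modulation of the delay can change this picture completely, because some variable delays, called dissipative, cannot be made constant by a change of time \cite{dichotomy}. M\"uller, Otto, and Radons found that such delays generate \emph{laminar chaos}, a sequence of almost constant plateaus with chaotic levels, separated by short bursts \cite{laminar}. It has since been observed in optoelectronic and electronic experiments \cite{hart,juengling}. The theory has been extended to polynomial phases \cite{doppler} and to quasiperiodic, random, and chaotic delays \cite{quasi,random}. All these criteria are derived for instantaneous relaxation. To our knowledge, it has not been decided whether they describe the long-time behavior of the delay equation itself.

In this Letter, we answer this question for the scalar delay differential equation (DDE)
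\begin{equation}\label{dde}
\frac1T\dot z(t)=-z(t)+f(z(R(t))),\qquad R(t)=t-\tau(t),
\end{equation}
with large but finite $T$. This class contains the Ikeda and Mackey-Glass equations \cite{ikeda,mg}. Dropping the left-hand side gives the \emph{limit map} $z=f\circ z\circ R$. Its solutions develop plateaus if \cite{laminar}
\begin{equation}\label{old}
\lambda[f]+\lambda[R]<0,
\end{equation}
where $\lambda[f]$ and $\lambda[R]$ are the Lyapunov exponents of typical orbits of $f$ and of the \emph{access map} $R$.

At finite $T$, each burst leaves an exponentially small tail on the next plateau. The orbit of levels can amplify this tail whenever it is more unstable than average. A similar mechanism, called bubbling, is known for attractors in invariant subspaces, whose stability is decided by the most unstable invariant measure \cite{ashwin} and whose lifetime under an imposed asymmetry obeys scaling laws \cite{venkat}. In Eq.~\eqref{dde} the perturbation is produced by the infinite-dimensional dynamics itself and has to be bounded from above and from below. We first derive the sharp condition for permanent plateaus and prove that their levels are chaotic. We then show that Eq.~\eqref{old} alone can leave them with a finite lifetime, and we compute its exponent.

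Unless stated otherwise, $\tau>0$ has period one, $R$ is $C^1$, and $R'>0$. The delay is dissipative with rotation number $-p/q$, and $R$ mod $1$ has exactly two periodic orbits, both hyperbolic. The attracting points $a_j$ and the repelling points $b_j$ are ordered as $b_j<a_j<b_{j+1}$. Thus $R(a_j)=a_{j-p}$, $a_{j+q}=a_j+1$, and $\lambda[R]=q^{-1}\ln (R^q)'(a_j)<0$. The map $f$ has Lipschitz constant $L\ge1$ and maps a compact interval $I$ into itself. We normalize $I=[0,1]$ and put $H=L\max R'$. Initial functions on $[R(t_0),t_0]$ are continuous with values in $I$. Then $z$ stays in $I$, and $v=\dot z$ obeys $|v|\le T$ for $t>t_0$. The letters $C,c$ denote positive constants that are independent of $T$ and of time, and $T$ is always sufficiently large.

For $t-g>t_0$, variation of constants in Eq.~\eqref{dde} and in its derivative gives
\begin{subequations}\label{voc}
\begin{align}
z(t)&=e^{-gT}z(t-g)+\big\langle f(z\circ R)\big\rangle,\label{vocz}\\
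v(t)&=e^{-gT}v(t-g)+\big\langle f'(z\circ R)\,R'\,v\circ R\big\rangle,\label{vocv}
\end{align}
\end{subequations}
where $\langle u\rangle=\int_{t-g}^t Te^{-T(t-t')}u(t')\,dt'$. Since the $a_j$ are attracting, there are arbitrarily small closed intervals $U_j$ around them, with $U_{j+q}=U_j+1$, and a number $g>0$ such that $R(U_j^+)\subset U_{j-p}$. Here $U_j^+$ is $U_j$ extended by $g$ to the left. We call $U_j$ the \emph{core} and $y_j=z(a_j)$ the \emph{level} of the $j$th plateau. The DDE at $t=a_{j+p}$ reads
\begin{equation}\label{level}
y_{j+p}=f(y_j)-v(a_{j+p})/T .
\end{equation}

We begin with the condition for permanent plateaus. For $f\in C^1$ let $\Lambda[f]=\lim_n n^{-1}\ln\max_I|(f^n)'|$ be the maximal Lyapunov exponent, and suppose that
\begin{equation}\label{new}
\Lambda[f]+\lambda[R]<0 .
\end{equation}
Let the initial function have Lipschitz constant at most $M\ge1$, and let $t_0\notin\{a_j\}$. We may assume that $U_1,\dots,U_p$ lie inside the initial interval. By Eq.~\eqref{vocv}, $M_j=\sup_{U_j}|v|$ satisfies
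\[
M_{j+p}\le Te^{-gT}+k_jM_j,\quad k_j=\max_{U_j}|f'(z)|\max_{U^+_{j+p}}R'\le H .
\]
Fix a multiple $N$ of $q$ with $\max|(f^N)'|\,e^{N\lambda[R]}\le1/4$. If $M_j\le M$, then $M_{j+p},\dots,M_{j+Np}$ are at most $B=H^N(M+1)$. On these cores $z$ therefore varies by at most $B$ times their length, and the levels follow $f$ up to errors $B/T$. By uniform continuity of $f$, $f'$, and $R'$, the product of the $N$ factors $k_j,k_{j+p},\dots$ is at most $1/2$ if the cores are small. Hence $M_{j+Np}\le M_j/2+NH^NTe^{-gT}\le M$, and induction yields
\begin{equation}\label{core}
M_j\le C\,2^{-j/(Np)}\max_{1\le i\le p}M_i+CTe^{-gT}.
\end{equation}
In particular, $M_j\le e^{-gT/2}$ for $j\ge CT$.

Next consider a time $t\ge t_0+CT$ at distance $d=d(t)\ge1/T$ from the nearest $b_j$. Put $g_n=c_1\min(d\,\Gamma^n,1)$, with $\Gamma>1$ close to one and $c_1$ small. Starting from $t$, apply at step $n$ a shift to the left by at most $g_n$, followed by $R$. Near the repelling orbit, $R$ expands a suitably weighted distance by at least $\Gamma^2$, and the shift reduces it by at most a factor $\Gamma$. From outside a fixed neighborhood of that orbit, a bounded number of steps leads into the cores, which are not left again. So every such sequence lies in a core after $n_*=O(\ln T)$ steps. Iterating Eq.~\eqref{vocv} with $g=g_n$ gives
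\[
|v(t)|\le T\sum_{n<n_*}H^ne^{-Tg_n}+H^{n_*}e^{-gT/2}.
\]
Here $H^{n_*}\le T^C$, and $\sum_nH^ne^{-c_1Td\,\Gamma^n}\le Ce^{-c_1Td}$ because $Td\ge1$. Together with $|v|\le T$ and Eq.~\eqref{level} we obtain our first result. \emph{If Eq.~\eqref{new} holds, then all solutions with the above initial functions satisfy}
\begin{equation}\label{flat}
|\dot z(t)|\le CTe^{-cTd(t)},\qquad |y_{j+p}-f(y_j)|\le e^{-cT}
\end{equation}
\emph{at all times after a transient of length $CT$.} The plateaus are exponentially flat and the bursts have width $O(1/T)$.

To see that Eq.~\eqref{new} is sharp, let $y_*$ be an interior periodic point of $f$ whose exponent $\lambda_*$ satisfies $\lambda_*+\lambda[R]>0$. Choose a multiple $N$ of its period with $|(f^N)'(y_*)|>3$, and let $I_*=[y_*-\rho,y_*+\rho]$ with small $\rho$. Consider the initial functions $y+e^{-gT/2}(t-a_1)$ with $y\in I_*$. Suppose that for all of them $z$ varies by at most $\delta\ll\rho$ on each core $U_{1+np}$. By Eq.~\eqref{vocz} the corresponding levels follow $f$ up to errors $L\delta+e^{-gT}$. The map $f^N$ sends the ends of $I_*$ to opposite sides of $y_*$, at distance at least $2\rho$. The intermediate value theorem then gives nested intervals of initial levels, and hence one $y$, for which $y_{1+lNp}\in I_*$ for all $l$.

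For this solution $z$ stays within $C\rho$ of the periodic orbit on all cores $U_{1+np}$. As long as $v$ has one sign on each of them, Eq.~\eqref{vocv} gives
\[
\min_{U_{j+p}}|v|\ge k_j'\min_{U_j}|v|-Te^{-gT},
\]
and a positive right-hand side ensures one sign on the next core. For small $\rho$ and small cores, the product of the first $n$ factors $k_j'$ is at least $ce^{n(\lambda_*+\lambda[R])/2}$. Since $e^{-gT/2}\gg Te^{-gT}$, the slope grows without bound, which is a contradiction.

It remains to find $y_*$, which we do by the standard argument of hyperbolic times \cite{abv}. Let $f$ be $C^2$, map $I$ into its interior, and have $\Lambda=\Lambda[f]>4\epsilon>0$. By submultiplicativity, for every $n$ some $y$ has $|(f^n)'(y)|\ge e^{n\Lambda}$. The sequence $\ln|(f^k)'(y)|-k(\Lambda-\epsilon)$ reaches $\epsilon n$ with increments bounded above, so it has at least $cn$ record times $k$. At such a time $|(f^l)'(f^{k-l}y)|\ge e^{l(\Lambda-\epsilon)}$ for all $l\le k$. Comparison with $|(f^{l-1})'|\le Ce^{l(\Lambda+\epsilon)}$ gives $|f'(f^{k-l}y)|\ge ce^{-2\epsilon l}$. By induction on $l$, the inverse branches along the orbit exist within a fixed small distance $\rho$ of $f^k(y)$ and have derivative at most $2e^{-l(\Lambda-\epsilon)}$, because their distortion is at most $C\rho\sum_le^{-l(\Lambda-3\epsilon)}$. For large $n$ there are two distant record times whose orbit points differ by less than $\rho/2$. The inverse branch between them has a fixed point, which is periodic under $f$ with exponent at least $\Lambda-2\epsilon$. Consequently, \emph{if $f$ is a $C^2$ map of $I$ into its interior and $\Lambda[f]+\lambda[R]>0$, then there are initial functions with exponentially small slope for which $z$ varies on some core by an amount bounded below independently of $T$.}

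The full logistic map is an exception, because its most unstable orbit lies on the boundary of $I$. It can be treated by a global argument. Let $\nu(z)=1$ or $\nu(z)=z(1-z)$, and suppose that
\begin{equation}\label{metric}
f'(z)^2\,\nu(z)\le \ell^2\,\nu(f(z))
\end{equation}
with $\ell\ge1$. This always holds for $\nu=1$ and $\ell=L$. For $f(z)=4z(1-z)$ it is an identity with $\nu=z(1-z)$ and $\ell=2=e^{\lambda[f]}$. Put $Q=v^2/\nu(z)$, with $0/0=0$. After a bounded transient $|\ddot z|\le B'=(1+H)T^2$. Taylor's formula at the times $t\mp v/B'$ and $0\le z\le1$ then give $v^2\le2B'\min(z,1-z)$, so that $Q\le CT^2$. Equations~\eqref{vocz} and \eqref{vocv} are averages with respect to the same probability measure. The Cauchy-Schwarz inequality and the concavity of $\nu$ therefore give
\begin{equation}\label{fisher}
Q(t)\le CT^2e^{-gT}+\ell^2\sup_{[t-g,t]}(R')^2\,Q\circ R .
\end{equation}
For $\nu=z(1-z)$ this step is the familiar convexity of the Fisher information. If $\ln\ell+\lambda[R]<0$, iteration on small cores shows that eventually $Q\le CT^2e^{-gT}$ there, and Eq.~\eqref{flat} follows as before. In the opposite direction, the logistic map has the interior fixed point $y_*=3/4$ with $\lambda_*=\ln2$. Thus, \emph{if $\ln\ell+\lambda[R]<0$, every solution satisfies Eq.~\eqref{flat} after a time $CT$, whatever its initial function. For $f(z)=4z(1-z)$ this condition is Eq.~\eqref{old}, and the threshold is sharp.}

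Equation~\eqref{fisher} also applies to aperiodic delays, such as those of Refs.~\cite{quasi,random}, if $\ln R'$ is bounded and uniformly continuous. Let $t$ be a time at which $\lambda[R]=\lim_n n^{-1}\ln(R^n)'(t)$ exists and is less than $-\ln\ell$. For a solution defined on the whole time axis, iterate Eq.~\eqref{fisher} $n=\lceil C_0\ln T\rceil$ times with $g=T^{-1/2}$. By induction, for small $\epsilon$ the points reached at step $k\le n$ differ from $R^k(t)$ by at most
\[
g\sum_{i<k}e^{\epsilon(k-i)}\frac{(R^k)'(t)}{(R^i)'(t)}\le T^{-1/2+o(1)},
\]
so that $R'\le e^\epsilon R'(R^k(t))$ there. Hence $Q(t)\le CT^2(e^{-\sqrt T}+e^{-cn})$. Since $C_0$ is arbitrary, \emph{$\dot z(t)$ vanishes faster than every power of $1/T$, uniformly over all such solutions.}

We return to periodic delays and show that the levels are chaotic. Assume Eq.~\eqref{new} or $\ln\ell+\lambda[R]<0$, and let $0<h<h_{\rm top}(f)$. By Misiurewicz's horseshoe theorem \cite{mis}, there are $N$ and more than $e^{hN}$ disjoint closed intervals, each of which is mapped by $f^N$ over a neighborhood of the convex hull of all of them. We shrink them so that the two ends of each are mapped to opposite sides of this hull. Prescribe products $\mathcal B_0,\dots,\mathcal B_n$ of $p$ such intervals. For $u_0\in\mathcal B_0$ take the initial function that interpolates the levels $(y_1,\dots,y_p)=u_0$ linearly and is constant beyond them. Let $\Phi_l(u_0)$ be the vector of levels $lN$ round trips later. By Eq.~\eqref{core} or \eqref{fisher} the slopes on the cores remain bounded. So $e_l=\Phi_{l+1}-f^N(\Phi_l)$ is continuous in $u_0$ and is $O(1/T)$ uniformly in $l$. For fixed $u_n\in\mathcal B_n$ consider
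\[
f^N(u_l)+e_l(u_0)-u_{l+1}=0,\qquad u_l\in\mathcal B_l,\quad 0\le l<n .
\]
Each component has opposite signs on the corresponding pair of faces. The Poincar\'e-Miranda theorem gives a solution, and $u_l=\Phi_l(u_0)$ by induction (compare Ref.~\cite{mz} for perturbed interval maps). We obtain more than $e^{hNpn}$ separated solutions within a time $nNp/q+O(1)$. Hence \emph{solutions satisfying Eq.~\eqref{flat} realize all itineraries of $p$ independent copies of the horseshoe, and the topological entropy of the DDE is at least $q\,h_{\rm top}(f)-o(1)$ per unit time.}

The instability found above concerns special initial functions. We now turn to typical ones, in the range where Eq.~\eqref{old} holds and Eq.~\eqref{new} fails. Let $R$ be $C^2$ with $p=q=1$, write $a=a_0$ and $b=b_0$, and put
\[
\kappa=R'(a),\qquad K=R'(b),\qquad V=a-b .
\]
Let $f$ be the skew tent map, equal to $z/s$ for $z\le s$ and to $(1-z)/(1-s)$ for $z\ge s$, with $s<1/2$. Then $L=1/s$ and $\lambda[f]=-s\ln s-(1-s)\ln(1-s)$. For $\kappa>1/2$, Eq.~\eqref{old} holds exactly if $s$ is below some $s_*<1/2$. We assume
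\begin{equation}\label{hyp}
\kappa>\tfrac12,\qquad \kappa^2<s_*,\qquad K>(1-s_*)/s_* .
\end{equation}
For example, $\tau(t)=1+A\sin(2\pi t)/(2\pi)$ has $\kappa=1-A$, $K=1+A$, and $V=1/2$. It satisfies Eq.~\eqref{hyp} for $A$ slightly below $1/2$, since $s_*\to1/2$ as $A\to1/2$. For $s<s_*$ let $\alpha\in(0,1)$ be the positive root of
\begin{equation}\label{alpha}
s\Big(\frac{\kappa}{s}\Big)^{\alpha}+(1-s)\Big(\frac{\kappa}{1-s}\Big)^{\alpha}=1 .
\end{equation}
This is the tail exponent known from random affine recursions \cite{kesten}. It tends to zero as $s\to s_*$.

We start from a constant $y\in[0,1]$ on $[b,b+1]$, for which the limit map gives perfectly flat plateaus forever. Write $z_j(x)=z(x+j)$, $v_j=\dot z_j$, $\sigma_j=v_j(a)$, $r=R+1$, $U=U_0$, and $U^+=U_0^+$. For fixed $\delta>0$, the \emph{lifetime} $\mathcal N(y)$ is the first $j$ with $|\sigma_j|>\delta$. We choose $U$ and $g$ so small that $\kappa_+=\max_{U^+}r'$ satisfies $\kappa_2:=\kappa_+^2+|U|\max|r''|<s_*$. We then take $s<s_*$ so close to $s_*$ that $\kappa_2<s$, $K>(1-s)/s$, and $\alpha V<g$. Finally we put $\xi=T^3e^{-gT}$ and $n_\pm=\lfloor e^{(\alpha V\pm\eta)T}\rfloor$, with small $\eta>0$, so that $n_+\xi\to0$.

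Call plateau $j$ \emph{regular} if $|\sigma_j|\le\delta$ and $s\notin z_j(U)$. In that case $f$ has a constant slope $\mu_j$ on $z_j(U)$. For a word $\omega=(\mu_0,\dots,\mu_{j-1})$, let $\Omega(\omega)$ be the set of $y$ whose plateaus $0,\dots,j-1$ are regular with these slopes. The word is \emph{realized} if this set is not empty. The weights $P(\omega)=\prod_i|\mu_i|^{-1}$ define a Bernoulli measure. Under it the factors $X_i=\kappa|\mu_i|$ are independent, with $\mathbb E\ln X<0$, $\mathbb EX^\alpha=1$, and $\mathbb EX=2\kappa>1$. We write $\Pi(i,j)=X_i\cdots X_{j-1}$. The lifetime is now obtained in five steps.

First, we derive a recursion for the slope, valid while the plateaus are regular. Let $D_j=\max_U|\dot v_j|$, so that $\max_U|v_j|\le|\sigma_j|+|U|D_j$. On $U^+$ we have $\dot v_{j+1}/T=-v_{j+1}+\mu_jr'\,v_j\circ r$. We evaluate this at $a$, and we apply variation of constants to its derivative, using $|\dot v|\le CT^2$. This gives
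\begin{align*}
|\sigma_{j+1}-\kappa\mu_j\sigma_j|&\le D_{j+1}/T,\\
D_{j+1}&\le\xi+|\mu_j|(\kappa_2D_j+C|\sigma_j|).
\end{align*}
Since $\kappa_2<\kappa$ and $L\kappa_2<1$, there are constants with $\kappa_2C_1+C<\kappa C_1$ and $1+L\kappa_2C_2<C_2$. The two inequalities then propagate the bound $D_j\le C_1|\sigma_j|+C_2\xi$, which holds for $j=0$. Therefore
\begin{subequations}
\begin{align}
\max\nolimits_U|v_j|&\le C(|\sigma_j|+\xi),\label{osc}\\
|\sigma_{j+1}-\kappa\mu_j\sigma_j|&\le C(|\sigma_j|+\xi)/T .\label{rec}
\end{align}
\end{subequations}

Second, we compare the words with the Bernoulli measure. Let $w$ be the difference of two solutions with $y,\tilde y\in\Omega(\omega)$, where $\omega$ has length $j$, and let $u_i=|w(a_i)|$. We claim that
\begin{equation}\label{cone}
\max_{U_i}|\dot w|\le\xi u_i,\qquad u_i=|\mu_{i-1}|u_{i-1}[1+O(\xi/T)]
\end{equation}
for $1\le i\le j$. Suppose this holds up to the index $i\ge0$. To control the bursts, choose $\vartheta$ with $1/K<\vartheta<s/(1-s)$. Outside the cores, $R^{-1}$ draws all points to the $b_j$, so $\phi=\sum_{l\ge0}\vartheta^{-l}(R^{-l})'$ converges uniformly there and satisfies $(R^{-1})'\,\phi\circ R^{-1}\le\vartheta\phi$. Extend $\phi$ to a positive continuous periodic function, and put $B_i=\int_b^{b+i+1}|w|\phi\,dt$. Variation of constants, Fubini's theorem, and the substitution $t\to R(t)$ give
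\[
B_{l+1}\le[1+o(1)]L\vartheta B_l+C(u_0+\dots+u_l),\qquad l\le i .
\]
The $u_l$ grow at least at the rate $1/(1-s)-o(1)$, which exceeds both $L\vartheta$ and $1$. Hence $B_i\le Cu_i$, and the DDE gives
\begin{equation}\label{slave}
|w|\le CTu_i,\quad|\dot w|\le CT^2u_i\quad\text{for }t\le b+i+2 .
\end{equation}
If $i<j$, Eq.~\eqref{vocv} now yields $\max_{U_{i+1}}|\dot w|\le(\kappa_+|\mu_i|+C/T)\xi u_i$. With Eq.~\eqref{level} and $\kappa_+<1$, this proves Eq.~\eqref{cone} for $i+1$. For $j\le n_+$ it follows that $u_j\ge|y-\tilde y|/(2P(\omega))$. So for every interval $I'\subset I$ the Lebesgue measure obeys
\begin{equation}\label{bern}
\big|\{y\in\Omega(\omega):y_j\in I'\}\big|\le2P(\omega)|I'| .
\end{equation}

Third, we show that the peak of $f$ is rarely met before the lifetime ends. For a realized word of length $j$ put $Y(\omega)=\sup_{\Omega(\omega)}|\sigma_j|$. For an unrealized extension of it by one slope $\mu$ put $Y(\omega\mu)=\kappa|\mu|Y(\omega)$. By Eq.~\eqref{rec} all these numbers are at most $C\delta$. By Eq.~\eqref{cone}, $\sigma_j$ varies by at most $\xi$ on $\Omega(\omega)$. Thus
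\[
\sum_\mu P(\omega\mu)Y(\omega\mu)\ge P(\omega)\big[(2\kappa-o(1))Y(\omega)-C\xi\big].
\]
We sum over all realized words of length less than $n_+$. The leaves of the resulting tree have total weight one and contribute at most $C\delta$ to the left side. Since $2\kappa>1$, we get
\begin{equation}\label{peak}
\sum_\omega P(\omega)[Y(\omega)+\xi]\le C(\delta+n_+\xi).
\end{equation}
If $s\in z_j(U)$, then $|y_j-s|\le C[Y(\omega)+\xi]$ by Eq.~\eqref{osc}. By Eqs.~\eqref{bern} and \eqref{peak}, outside a set of $y$ of measure $C\delta+o(1)$, all plateaus with $j<\min(\mathcal N,n_+)$ are regular. Here $C$ does not depend on $\delta$.

Fourth, we bound the tail of a burst from above. Fix an interval $[x_0,x_1]\subset(b,b+1)$ that contains $U$ in its interior. It is mapped into itself by $r$. On it define $G_0(x)=e^{-T(x-x_0)}$,
\[
(\mathcal Ku)(x)=\int_{x_0}^xTe^{-T(x-x')}r'(x')\,u(r(x'))\,dx',
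\]
and $G_l=\mathcal K^lG_0$. Let $\mathcal K_+$ be the same operator with $\chi r'$ in place of $r'$, where $\chi\ge1$ is continuous, $\chi(a)=1$, and $\chi=L$ outside $U$. If plateau $i$ is regular, then
\begin{equation}\label{major}
|v_{i+1}|\le TG_0+|\mu_i|\,\mathcal K_+|v_i| .
\end{equation}
For $\epsilon>0$, the series $\psi=\sum_{l\ge0}(\kappa e^{\epsilon/2})^{-l}\prod_{i<l}(\chi r')\circ r^i$ converges uniformly. It satisfies $\chi r'\,\psi\circ r\le\kappa e^{\epsilon/2}\psi$, and so $\mathcal K_+\psi\le\kappa e^{3\epsilon/4}\psi$. Put $\zeta=e^{-T(a-x_0-\epsilon/2)}$ and $\bar x=\min(x,a)$. For $x\le a-\epsilon/4$ we have $\mathcal K_+G_0=o(G_0)$, because $r(x')-x'$ is bounded away from zero in the integral. For larger $x$ we have $\mathcal K_+G_0\le CTe^{-T(\bar x-x_0)}=o(\zeta)$, because $x-x'+r(x')\ge\bar x$. Hence $\mathcal K_+(G_0+\zeta\psi)\le\kappa e^\epsilon(G_0+\zeta\psi)$, which gives the first of the bounds
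\begin{subequations}\label{green}
\begin{align}
G_l(x)\le\mathcal K_+^lG_0(x)&\le e^{\epsilon(T+l)}\kappa^le^{-T(\bar x-x_0)},\label{greenup}\\
G_l(a)&\ge e^{-\epsilon l}\kappa^le^{-T(a-x_0)} .\label{greenlow}
\end{align}
\end{subequations}
The second holds because the minimum of $G_{l+1}$ over a short interval ending at $a$ is at least $\kappa e^{-\epsilon}$ times that of $G_l$.

With $x_0=b+\epsilon$, iteration of Eq.~\eqref{major} shows that after $j$ regular plateaus
\begin{equation}\label{tail}
|v_j(x)|\le e^{3\epsilon T-T(\bar x-b)}Z_j,\quad Z_j=\sum_{i=1}^je^{\epsilon(j-i)}\Pi(i,j).
\end{equation}
For $0<\alpha'<\alpha$ and small $\epsilon$ we have $\mathbb E(e^\epsilon X)^{\alpha'}<1$, and so $\mathbb EZ_j^{\alpha'}\le C$. A slope $|\sigma_j|>\delta$ requires $Z_j>\delta e^{(V-3\epsilon)T}$. By Markov's inequality and Eq.~\eqref{bern}, this happens for some $j\le n_-$ only on a set of measure $O(n_-e^{-\alpha'(V-3\epsilon)T})$. This tends to zero if $\alpha'$ is close to $\alpha$ and $\epsilon$ is small. Thus $\mathcal N>n_-$ outside a set of measure $C\delta+o(1)$.

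Fifth, we show that the tails do tilt the plateaus. The difficulty is that tails of different bursts may cancel. We exclude this by letting a level pass close to the peak of $f$, on the side that gives the inherited slope the right sign. Let $m=\lfloor\theta T\rfloor$ with $0<3\theta\ln L<\min(\eta,V)$, and let $n_1=\lfloor T^2\rfloor$. Append to any realized word the following four pieces.

(i) A word of length $2n_1$ in which every subword of length $l$ has a product of factors $X$ at most $e^{\sqrt T-c_0l}$, where $c_0=|\mathbb E\ln X|/2$. By Hoeffding's inequality these words have total weight $1-o(1)$.

(ii) One slope $\mu_j$, which is chosen below. This fixes the index $j$.

(iii) The negative slope once, followed by the positive slope $2m$ times.

(iv) A word of length at most $CT$, ending with $\mu_{n-1}$, whose initial products of factors $X$ are all at least one and first exceed $e^{VT}$ at its end. These words have total weight at least $ce^{-\alpha VT}$. Indeed, under the tilted law $X^\alpha P$ the logarithm of the product is a random walk with positive drift. It stays nonnegative and exceeds $VT$ within $CT$ steps with probability at least $c$, and its overshoot is bounded.

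We claim that for at least one choice of $\mu_j$ the whole word is not realized. Write $F\lesssim F'$ if for every $\epsilon>0$ we have $F\le e^{\epsilon T}F'$ for large $T$, uniformly in the words, solutions, and indices concerned. Put $\Pi_i=1$ for $i\le j$ and $\Pi_i=\Pi(j,i)\ge\kappa^2$ for $i>j$. Consider a solution that realizes the word. We restart the iteration of Eq.~\eqref{major} at the beginning of piece (i), where $|v|\le Te^TG_0$. After $n_1$ steps this initial term has been multiplied by $e^{-cT^2}$. Hence, on compact subsets of $(b,b+1)$,
\begin{equation}\label{tail2}
|v_i(x)|\lesssim\Pi_i\,e^{-T(\bar x-b)},\qquad j-n_1\le i\le n .
\end{equation}
In particular, $|\sigma_i|\lesssim L^{2m}e^{-VT}\le L^{-m}$ for $j\le i\le j+2+2m$. Solving Eq.~\eqref{level} backward through piece (iii) gives
\begin{equation}\label{close}
|y_j-s|,\;\;1-y_{j+1},\;\;y_{j+2},\dots,y_{j+2+m}\;\lesssim L^{-m}.
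\end{equation}

Now fix $x_0=b+\Delta$, and let $\gamma>0$ be the minimum of $r(x)-x$ between $x_0$ and the left end of $U$. Since $\gamma\to0$ as $\Delta\to0$ and $\kappa L>1$, we can arrange that $(\kappa L)^m\ge e^{(\Delta+\gamma)T}$. Call a quantity with index $i$ \emph{negligible} if its modulus is $\lesssim\Pi_ie^{-(\Delta+\gamma)T}$. Let
\[
\beta_i=v_i(x_0)=T\big[f(z_{i-1}(r(x_0)))-z_i(x_0)\big].
\]
On $[x_0,a]$ we have $v_i=\beta_iG_0+\mu_{i-1}\mathcal Kv_{i-1}$, up to an integral over the points $x'$ where $f'(z_{i-1}(r(x')))\ne\mu_{i-1}$. These points lie to the left of $U$, where $r(x')\ge x'+\gamma$. By Eq.~\eqref{tail2}, the integral is bounded by a negligible multiple of $G_0$. Therefore
\begin{equation}\label{sum}
\sigma_n=\sum_{i=j-n_1+1}^{n}\mu_i\cdots\mu_{n-1}\,G_{n-i}(a)\,(\beta_i+e_i)+o(1)
\end{equation}
with negligible $e_i$. Put $\mathcal A=\Pi_ne^{-VT}\ge c(\kappa L)^{2m}$. By Eq.~\eqref{greenup}, property (i), and $n-j=O(T)$, negligible changes of the $\beta_i$ change the sum by $\lesssim e^{-\gamma T}\mathcal A$. Let $S$ be the sign of the product of the slopes in piece (iv). We examine three ranges of $i$.

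For $i>j+2+m$ we have $\Pi_i\ge c(\kappa L)^m$ and $|\beta_i|\le T$, so $\beta_i$ is negligible.

For $j<i\le j+2+m$, the difference $z_{i-1}(r(x_0))-y_{i-1}$ is negligible by Eq.~\eqref{tail2}. By Eq.~\eqref{close} we have, up to negligible terms, $\beta_{j+1}=T[1-z_{j+1}(x_0)]\ge0$ and $\beta_i=-Tz_i(x_0)\le0$ for $i\ge j+2$. Because $\mu_{j+1}<0$, all these terms enter $S\sigma_n$ with a nonpositive sign. Moreover, $z_{j+1}(b+1-\epsilon)\ge1/2$ by Eqs.~\eqref{tail2} and \eqref{close}, and $\dot z\ge-Tz$. So $z_{j+2}(x_0)\gtrsim e^{-\Delta T}$. By Eq.~\eqref{greenlow}, the term $i=j+2$ has modulus $\gtrsim\mathcal A$.

The terms with $i\le j$ add up to $\mu_jJ$, where $J$ is a linear combination of the $\beta_i$ whose coefficients do not involve $\mu_j$. Take two solutions that realize the word, with equal or different $\mu_j$. Their levels $y_j$ differ by $\lesssim L^{-m}$. By Eq.~\eqref{slave}, their values of $\beta_i$ for $i\le j$ differ negligibly. We compute $J$ for one such solution and choose $\mu_j$ so that $S\mu_jJ\le0$. For every solution with this $\mu_j$, the terms with $i\le j$ then raise $S\sigma_n$ by at most $\lesssim e^{-\gamma T}\mathcal A$.

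Such a solution would have $|\sigma_n|\gtrsim\mathcal A$, which is exponentially large. But Eq.~\eqref{rec} gives $|\sigma_n|\le C\delta$. This proves the claim. After any realized word, the next $O(T^2)$ slopes therefore produce an unrealized word with $P$-probability at least $\pi_T=cL^{-2m}e^{-\alpha VT}$. The realized words of length $n_+$ have total weight at most $\exp(-c\,\pi_Tn_+/T^2)$, which tends to zero because $2\theta\ln L<\eta$. By Eq.~\eqref{bern} and the third step, $\mathcal N<n_+$ outside a set of measure $C\delta+o(1)$.

We have thus proved the following law. \emph{Let $p=q=1$, let $R\in C^2$ satisfy Eq.~\eqref{hyp}, and let $s<s_*$ be sufficiently close to $s_*$. Then Eq.~\eqref{old} holds, and there is a constant $C$ such that for all $\delta,\eta>0$}
\begin{equation}\label{arrhenius}
\limsup_{T\to\infty}\Big|\Big\{y:\Big|\frac{\ln\mathcal N(y)}{T}-\alpha V\Big|>\eta\Big\}\Big|\le C\delta .
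\end{equation}
This has the form of an Arrhenius law, although the system is deterministic. The tail of a burst has size about $e^{-VT}$ at the center of a plateau, and the levels amplify it to order one with probability about $e^{-\alpha VT}$ per round trip.

The results can be compared with the examples of Ref.~\cite{laminar}, where $\tau(t)=\tau_0+A\sin(2\pi t)/(2\pi)$. For $\tau_0=3/2$ and $A=0.9$ the access map has one attracting and one repelling cycle of period two. The attracting cycle is $\{0,1/2\}$, with multiplier $0.1\times1.9<1/4$. For the full logistic map and large $T$, every solution is therefore eventually laminar forever, and the entropy is at least $2\ln2-o(1)$. The Mackey-Glass map $f(z)=2z/(1+z^{10})$ sends $[\epsilon,2]$ into its interior for small $\epsilon$. It has $f'(1)=-4$ at the fixed point $1$ and $\max|f'|=4.05$. So $\ln4\le\Lambda[f]\le\ln4.05$, whereas $\lambda[f]\approx0.51$ \cite{laminar}. For integer $\tau_0$ we have $\lambda[R]=\ln(1-A)$, and Eq.~\eqref{old} holds above $A\approx0.40$. At large finite $T$, flat plateaus are permanent for $0.754\le A<1$, but they can be destabilized by an exponentially small slope for every $0<A<0.75$.

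In conclusion, laminar chaos exists at finite relaxation rate, and its permanence for smooth maps into the interior is decided by the most unstable orbit of the nonlinearity. The criterion of the limit map is exact for the full logistic map, but in general it does not prevent typical plateaus from tilting after an exponentially long time. We have not evaluated how large $T$ must be. The lifetime law is proved only for skew tent maps near the threshold, and it does not say whether the plateaus recover after tilting. Its extension to maps with smooth critical points and to generalized laminar chaos remains open. Since the lifetime depends exponentially on the bandwidth, Eq.~\eqref{arrhenius} could be tested in feedback loops with a tunable low-pass filter.

\end{document}
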